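\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hf}{\tfrac12}
\newcommand{\sumn}{\sum_{n=0}^{\infty}}
\newcommand{\sumk}{\sum_{k=0}^{\infty}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title{Ten extended Ramanujan-type series from one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete elementary proof of Guillera's twenty-one formulas for ten extended Ramanujan-type series. His eighteen WZ-pairs are replaced by one recurrence, which amounts to $(x+y)(x+z)-yz=x(x+y+z)$. The trigonometric terms, originally guessed, come from the reflection formula and one beta integral.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove the following result of Guillera \cite{G1}. The formulas are stated in Sections 2 and 3, with his numbering.

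\begin{theorem}
Formulas \textup{(1)--(21)} hold wherever their series converge. They are identities of meromorphic functions on $\Re a>0$ for \textup{(1), (3), (5), (7), (9), (13), (16), (19)}, on $\Re a<\hf$ for \textup{(2), (4), (15), (18), (21)}, and on $\mathbb C$ for the other eight.
\end{theorem}

The argument of \cite{G1} uses eighteen WZ-pairs obtained with a computer. It is incomplete for the series for $1/\pi$, where trigonometric terms were guessed. In \cite{G2} Guillera completed the proof of (6) and noted that the idea applies to other cases. This method shows that the missing term is periodic, locates its poles, bounds it in vertical strips, and identifies its Fourier series from the known value at $a=0$. Cohen, Sun and Zhou \cite{CSZ} supply the growth estimates for four related identities.

We instead obtain every formula by moving the parameters of one series $H$, or of its limit $K$, along a path. Summation along paths is an old idea \cite{Go,AZ}. The closest work is that of Chu \cite{C} and of Chu and Zhang \cite{CZ}, who iterate contiguous relations of $K$ and $H$, respectively, and recover series of Ramanujan and Guillera. WZ versions are in \cite{G3,Au}. Au \cite{Au} also has the gamma normalization used below, and uses parameters that differ by halves or thirds. The symmetry in Lemma 3 and formulas (C), (C$'$) are instances of classical transformations of Thomae and Bailey \cite{B}. What we add is a choice of points and paths that gives all twenty-one formulas, and a monotonicity argument that evaluates all the trigonometric terms together.

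None of these works is used in the proof. We need no computer certificate, no Fourier analysis, no hypergeometric summation theorem and no known series for $1/\pi$. Of the gamma function we use the beta integral, the reflection, duplication and triplication formulas, and $\Gamma(x+n)/\Gamma(y+n)\sim n^{x-y}$. We write $(x)_a=\Gamma(x+a)/\Gamma(x)$.

\subsection*{The recurrence}
For $s=(s_1,\dots,s_5)$ put
\[ t=\hf(1+s_1+\dots+s_5),\qquad b_{ij}=t-s_i-s_j,\qquad \lambda_{ij}=\frac{\pi}{\sin\pi b_{ij}}\qquad(i\ne j). \]
We always assume that all $s_i>0$ and that no $b_{ij}$ is an integer. The letters $i,j,p,q,r$ denote $1,\dots,5$ in some order. We shall often use
\[ b_{ij}+b_{pq}=1+s_r. \]
There are two kinds of steps.
\begin{itemize}
\item The vector $e_{ij}$ adds $1$ to $s_i$ and $s_j$. It lowers $b_{ij}$ by $1$, raises $t,b_{pq},b_{pr},b_{qr}$ by $1$, and fixes the other $b$'s.
\item The vector $E_i$ adds $1$ to every coordinate except $s_i$. It raises $t$ by $2$, raises $b_{ij},b_{ip},b_{iq},b_{ir}$ by $1$, and fixes the other $b$'s.
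\end{itemize}
These rules show at once how a step changes the products
\[ W(s)=\frac{\prod_{i<j}\Gamma(b_{ij})}{\prod_{i}\Gamma(1+s_i)},\qquad
V(s)=\prod_{j=3}^5\frac{\Gamma(b_{1j})\Gamma(b_{2j})}{\Gamma(1+s_j)}. \]
An omitted argument is $s$. Define
\begin{align*}
H(s)&=s_5\sumk(t-s_5+2k)\,W(s+kE_5)=s_5W\sumk(t-s_5+2k)\prod_{j=1}^4\frac{(b_{j5})_k}{(1+s_j)_k},\\
K(s)&=s_5\sumk V(s+kE_5)=s_5V\sumk\frac{(b_{15})_k(b_{25})_k}{(1+s_3)_k(1+s_4)_k}.
\end{align*}
The terms are $O(k^{-1-2s_5})$ and $O(k^{-1-s_5})$, so both series converge. Clearly $H$ is symmetric in $s_1,\dots,s_4$, while $V$ and $K$ depend on $s_1,s_2$ only through $|s_1-s_2|$.

\begin{lemma}
For $i,j\le4$,
\begin{equation}\tag{A}
H(s)+H(s+e_{ij})=\frac{s_ps_qs_r}{b_{ij}-1}\,W.
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $\eta_{ij}(s)$ and put $\omega(s)=s_5(t-s_5)W$, so that $H(s)=\sum_k\omega(s+kE_5)$. We may take $\{i,j\}=\{1,2\}$. With $x=b_{12}-1$ we have $s_3=x+b_{45}$, $s_4=x+b_{35}$ and $t-s_5=x+b_{35}+b_{45}$. Hence
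\[ \eta_{12}(s)-\eta_{34}(s+e_{12})=s_5W\,\frac{(x+b_{45})(x+b_{35})-b_{35}b_{45}}{x}=\omega(s). \]
Exchanging the two pairs gives $\eta_{34}(s+e_{12})-\eta_{12}(s+E_5)=\omega(s+e_{12})$, and so
\[ \omega(s)+\omega(s+e_{12})=\eta_{12}(s)-\eta_{12}(s+E_5). \]
Replace $s$ by $s+kE_5$ and sum over $k$, noting that $\eta_{12}(s+kE_5)=O(k^{-2s_5})$.
\end{proof}

\begin{lemma}
As the integer $n$ tends to infinity,
\begin{align}
(-1)^nH(s+ne_{12})&\to\lambda_{12}K(s),\tag{L1}\\
(-1)^nK(s+ne_{13})&\to\lambda_{13}\lambda_{23}\quad\text{if } b_{23}<1,\tag{L2}\\
K(s+ne_{13}+ne_{23})&\to\lambda_{13}\lambda_{23},\tag{L3}\\
(-1)^nH(s+ne_{12}+ne_{13}+ne_{23})&\to\lambda_{12}\lambda_{13}\lambda_{23}.\tag{L4}
\end{align}
\end{lemma}

\begin{proof}
By reflection, $(-1)^n\Gamma(b_{ij}-n)\Gamma(b_{pq}+n)\sim\lambda_{ij}n^{s_r}$. Therefore, uniformly in $k\ge0$,
\begin{align}
\frac{(-1)^nW(s+ne_{12}+kE_5)}{V(s+kE_5)}
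&=(-1)^n\Gamma(b_{12}-n)\Gamma(b_{34}+n)\frac{\Gamma(b_{35}+n+k)\Gamma(b_{45}+n+k)}{\Gamma(1+s_1+n+k)\Gamma(1+s_2+n+k)}\notag\\
&\sim\lambda_{12}\,n^{s_5}(n+k)^{-1-s_5}.\tag{L0}
\end{align}
The product of this with $t-s_5+n+2k$ is uniformly bounded for large $n$, and tends to $\lambda_{12}$ for each $k$. Dominated convergence gives (L1).

In the same way, $(-1)^nK(s+ne_{13})$ equals
\[ (1+o(1))\,\lambda_{13}\frac{\Gamma(b_{23})\Gamma(b_{14})}{\Gamma(s_5)}\cdot
n^{s_5}\sumk\frac{\Gamma(b_{15}+k)}{\Gamma(1+s_4+k)}\cdot\frac{\Gamma(b_{25}+n+k)}{\Gamma(1+s_3+n+k)}. \]
The two quotients in the sum are asymptotic to $k^{-b_{23}}$ and $(n+k)^{-b_{14}}$, and $b_{23}+b_{14}=1+s_5$. Write $n^{s_5}\sum_k$ as the integral of a step function of $x$, with $k=\lfloor nx\rfloor$. For large $n$ this function is dominated by a constant times $(x^{-b_{23}}+(1+x)^{-b_{23}})(1+x)^{-b_{14}}$. If $b_{23}<1$, its integral therefore tends to
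\[ \int_0^\infty x^{-b_{23}}(1+x)^{-b_{14}}\,dx=\frac{\Gamma(1-b_{23})\Gamma(s_5)}{\Gamma(b_{14})}. \]
This proves (L2).

The last two limits need no estimates. Let $R(l,m,n)$ be the value of $H/(\lambda_{12}\lambda_{13}\lambda_{23})$ at $s+le_{12}+me_{13}+ne_{23}$. Each of the three steps changes the sign of the denominator. So by (A), with the right side evaluated at the same point,
\[ R(l+1,m,n)-R(l,m,n)=\frac{s_3s_4s_5}{1-b_{12}}\cdot\frac{W}{\lambda_{12}\lambda_{13}\lambda_{23}}. \]
Once $l,m,n$ all exceed some $N$, we have $b_{12},b_{13},b_{23}<1$ at this point, and the other seven $b$'s are positive. Since $\Gamma(b_{ij})/\lambda_{ij}=1/\Gamma(1-b_{ij})$, the difference is then positive. Likewise $R$ increases with $m$ and with $n$. Hence $R$ has the same limit, namely its supremum over $l,m,n>N$, whether the variables tend to infinity together or in succession. Taking first $l$ and then $m$, we see from (L1) and (L2) that this limit is $1$. Taking first $l$ and then $m=n$ gives (L3). Taking $l=m=n$ gives (L4).
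\end{proof}

\begin{lemma}
The function $H$ is symmetric in all five variables. Formula \textup{(A)} holds for all $i,j$, and
\begin{align}
H(s)-H(s+E_i)&=s_i(t-s_i)W &&(1\le i\le5),\tag{B}\\
K(s)+K(s+e_{i3})&=\frac{s_4s_5}{b_{i3}-1}\,V&&(i=1,2),\tag{A$'$}\\
K(s)-K(s+E_i)&=s_iV&&(i=3,4,5),\tag{B$'$}\\
K(s)+K(s+E_i)&=(t-s_i)V&&(i=1,2).\tag{B$''$}
\end{align}
\end{lemma}

\begin{proof}
Let $H^*$ be $H$ with $s_4$ and $s_5$ exchanged. It satisfies (L4), and (A) for $i,j\le3$, with the same right sides as $H$. Thus
\[ (H-H^*)(s)=(-1)^n(H-H^*)(s+ne_{12}+ne_{13}+ne_{23})\to0. \]
This proves the symmetry, and with it (A) for all $i,j$. It also proves (B), which is obvious for $i=5$.

Now write (A) and (B) at $s+ne_{12}$, multiply by $(-1)^n/\lambda_{12}$ and let $n\to\infty$. Use (L1) on the left and (L0) with $k=0$ on the right. This gives the other three formulas. The sign in (B$''$) arises because $E_1$ and $E_2$ change the sign of $\lambda_{12}$.
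\end{proof}

\subsection*{Iteration}
Repeating these steps produces both sides of the identities. We begin with the right sides.

\begin{lemma}
We have
\begin{align}
H&=\lambda_{12}K+\frac{s_3s_4s_5W}{b_{12}-1}\sumn\frac{(b_{34})_n(b_{35})_n(b_{45})_n}{(1+s_1)_n(1+s_2)_n(2-b_{12})_n},\tag{C}\\
K&=\lambda_{13}\lambda_{23}+\frac{s_4s_5V}{b_{13}-1}\sumn\frac{(b_{24})_n(b_{25})_n}{(1+s_3)_n(2-b_{13})_n}\qquad\text{if } b_{23}<1,\tag{C$'$}\\
K&=\lambda_{13}\lambda_{23}+\frac{s_4s_5V}{b_{13}-1}\sumn\frac1{2^n}\frac{(2b_{24})_n(2b_{25})_n}{(1+s_3)_n(3-2b_{13})_n}\qquad\text{if } s_2=s_1+\hf.\tag{C$''$}
\end{align}
\end{lemma}

\begin{proof}
For (C), repeat the step $e_{12}$ in (A), and use (L1) and $(-1)^n\Gamma(b-1-n)=\Gamma(b-1)/(2-b)_n$. For (C$'$), repeat $e_{13}$ in (A$'$) and use (L2).

For (C$''$), take the steps $e_{13},e_{23},e_{13},\dots$ alternately. Here $b_{2j}=b_{1j}-\hf$. So step number $n\ge0$ lowers an argument of $V$ equal to $b_{13}-\frac n2$ and raises two equal to $b_{24}+\frac n2$ and $b_{25}+\frac n2$. If $\theta_n$ is the right side of (A$'$) at that step, then
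\[ -\frac{\theta_{n+1}}{\theta_n}=\frac{(2b_{24}+n)(2b_{25}+n)}{2(1+s_3+n)(3-2b_{13}+n)}. \]
Thus $\sum(-1)^n\theta_n$ converges, and by (L3) its sum is $K-\lambda_{13}\lambda_{23}$.
\end{proof}

Each left side $f=f_1,\dots,f_{10}$ has the following form, with $0<|z|<1$ and $P$ a polynomial. We attach to it a weight $w=w_1,\dots,w_{10}$:
\[ f(a)=\sumn z^n\frac{(a+\alpha_1)_n\cdots(a+\alpha_d)_n}{(a+1)_n^d}P(n+a),\qquad
w(a)=|z|^a\frac{(\alpha_1)_a\cdots(\alpha_d)_a}{(1)_a^d}. \]
Then $w(a)f(a)=\sum_n(\sgn z)^nw(a+n)P(a+n)$.

\begin{lemma}
Let $(U,T)$ be $(H,W)$ or $(K,V)$, and let $s(a)$ be an affine function of $a$. Suppose that, as $a\to+\infty$, we have $s_5\ge1$, the $b_{ij}$ occurring in $T$ are positive, and $T(s(a))=O(w(a))$. If, for a constant $c$,
\[ \Delta:=U(s(a))-\sgn(z)\,U(s(a+1))=c\,w(a)P(a) \]
identically in $a$, then $U(s(a))=c\,w(a)f(a)$.
\end{lemma}

\begin{proof}
By telescoping, it is enough to show that $U(s(a))\to0$ as $a\to+\infty$. For $0<x<y\le M$,
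\[ \frac{(x)_k}{(y)_k}\le\exp\Big(-\sum_{m=0}^{k-1}\frac{y-x}{M+m}\Big)\le\Big(1+\frac kM\Big)^{x-y}. \]
Take $M=1+\max s_i$. The pairs $(x,y)=(b_{25},1+s_3)$ and $(b_{35},1+s_2)$ have difference $b_{14}$. The pairs $(b_{15},1+s_4)$ and $(b_{45},1+s_1)$ have difference $b_{23}$. Since $b_{14}+b_{23}\ge2$, the quotient of rising factorials is at most $(1+k/M)^{-2}$ in $K$ and at most $(1+k/M)^{-4}$ in $H$. So $U/T=O(a^3)$, while $T$ decays exponentially.
\end{proof}

For each identity we now choose a point $s=s(a)$ and a path of at most three steps from $s(a)$ to $s(a+1)$. The endpoint is understood up to a permutation for $H$, and up to a change of $s_1,s_2$ preserving $|s_1-s_2|$ for $K$. Combining the formulas of Lemma 3 along the path gives $\Delta$. The other hypotheses of Lemma 5 will be visible from the listed values.

In the proofs $a>0$ is irrational, which ensures that no $b_{ij}$ is an integer. We take $a<\hf$ when using (C$'$), and $a>\hf$ in Identities 6 and 7. This is enough. On the domains in the Theorem the series converge locally uniformly away from the poles of their terms, so the identity theorem applies. Removable singularities are read as limits. Outside these domains the series diverge or have undefined terms, except for the terminating cases of (5), which we treat there.

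We write $h=a+\hf$, and simplify $V$ and $W$ by duplication and triplication. In particular,
\begin{gather*}
\Gamma(h)=\sqrt\pi\,(\hf)_a,\qquad \Gamma(2a+1)=4^a(\hf)_a(1)_a,\\
\Gamma(2a+\hf)=\sqrt\pi\,4^a(\tfrac14)_a(\tfrac34)_a,\qquad
\Gamma(3a+\hf)=\sqrt\pi\,27^a(\tfrac16)_a(\hf)_a(\tfrac56)_a.
\end{gather*}

\section{Identities for the extended series for $1/\pi$}

\subsection*{Identity 1}
The series
\[ f_1(a)=\sumn\frac1{4^n}\frac{(a+\hf)_n^3}{(a+1)_n^3}[6(n+a)+1] \]
satisfies
\begin{align}
f_1(a)&=8a\sumn\frac{(\hf)_n^2}{(a+1)_n^2},\tag{1}\\
f_1(a)&=\frac4{\pi w_1(a)\cos^2\pi a}+\frac{16a^2}{2a-1}\sumn\frac{(\hf)_n(a+\hf)_n}{(a+1)_n(\frac32-a)_n}.\tag{2}
\end{align}

\begin{proof}
Take $s=(a,a,a,a,2a)$. Then $b_{ij}=h$ and $b_{i5}=\hf$ for $i,j\le4$, so
\[ V=\frac{\pi\,\Gamma(h)^4}{\Gamma(a+1)^2\Gamma(2a+1)}=\frac{\pi^3}{4^a}\frac{(\hf)_a^3}{(1)_a^3}=\pi^3w_1. \]
The path $E_3,E_4$ ends at $(a+2,a+2,a+1,a+1,2a+2)$, where $K$ equals $K(s(a+1))$. By (B$'$),
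\[ \Delta=aV+(a+1)V(s+E_3)=\Big[a+\frac{h^2}{2a+1}\Big]V=\frac{6a+1}4\,V. \]
Lemma 5 gives $f_1=4K/V$. Inserting the definition of $K$ gives (1). Inserting (C$'$), where $\lambda_{13}\lambda_{23}=\pi^2/\cos^2\pi a$, gives (2).
\end{proof}

\subsection*{Identity 2}
The series
\[ f_2(a)=\sumn\frac1{64^n}\frac{(a+\hf)_n^3}{(a+1)_n^3}[42(n+a)+5] \]
satisfies
\begin{align}
f_2(a)&=32a\sumn\frac{(a+\hf)_n^2}{(2a+1)_n^2},\tag{3}\\
f_2(a)&=\frac{16}{\pi w_2(a)\cos^2\pi a}+\frac{128a^2}{2a-1}\sumn\frac{(a+\hf)_n^2}{(2a+1)_n(\frac32-a)_n}.\tag{4}
\end{align}

\begin{proof}
Take $s=(a,a,2a,2a,2a)$. The six $b$'s in $V$ equal $h$, so $V=\Gamma(h)^6/\Gamma(2a+1)^3=\pi^3w_2$. The path $E_3,E_4,E_5$ gives
\[ \Delta=\Big[2a+\frac{2a+1}4+\frac{2a+1}{16}\Big]V=\frac{42a+5}{16}\,V. \]
Hence $f_2=16K/V$. This is (3), and (C$'$) turns it into (4).
\end{proof}

\subsection*{Identity 3}
The series
\[ f_3(a)=\sumn\frac{(-1)^n}{8^n}\frac{(a+\hf)_n^3}{(a+1)_n^3}[6(n+a)+1] \]
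satisfies
\begin{align}
f_3(a)&=4a\sumn\frac{(\frac a2+\frac14)_n(\frac a2+\frac34)_n}{(a+1)_n^2},\tag{5}\\
f_3(a)&=\frac{2\sqrt2}{\pi w_3(a)\cos\pi a}+\frac{16a^2}{2a-1}\sumn\frac1{2^n}\frac{(a+\hf)_n^2}{(a+1)_n(\frac32-a)_n}.\tag{6}
\end{align}

\begin{proof}
Take $s=(\hf,1,a,a,a)$. Then $b_{1j}=\frac a2+\frac34$ and $b_{2j}=\frac a2+\frac14$ for $j\ge3$, and
\[ V=\frac{(2\pi)^{3/2}\Gamma(h)^3}{8^a\,\Gamma(a+1)^3}=2\sqrt2\,\pi^3w_3. \]
The single step $E_2$ gives $\Delta=(t-1)V=(6a+1)V/4$. Hence $f_3=4K/V$, which is (5). Since $\lambda_{13}\lambda_{23}=2\pi^2/\cos\pi a$, (C$''$) gives (6).

The series in (5) also terminates at $a=-\hf,-\frac32,\dots$. By Stirling's series, its tail from a large index $N$ is $2^aa\,\Gamma(a+1)^2/\Gamma(h)$ times the sum of a convergent remainder and finitely many Hurwitz zeta functions $\zeta(1+a+m,N)$, $m=0,1,\dots$, with polynomial coefficients. So the tail continues analytically to these points and vanishes there, and (5) remains true.
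\end{proof}

\subsection*{Identity 4}
The series
\[ f_4(a)=\sumn\frac{(-1)^n}{4^n}\frac{(a+\hf)_n(a+\frac14)_n(a+\frac34)_n}{(a+1)_n^3}[20(n+a)+3] \]
satisfies
\begin{align}
f_4(a)&=16a\sumn\frac{(\hf)_n(a+\hf)_n}{(a+1)_n(2a+1)_n},\tag{7}\\
f_4(a)&=\frac8{\pi w_4(a)\cos\pi a}+\frac{48a^2}{2a-1}\sumn\frac1{4^n}\frac{(a+\hf)_n(2a+\hf)_n}{(a+1)_n(\frac32-a)_n}.\tag{8}
\end{align}

\begin{proof}
Take $s=(2a,a,2a,a,2a)$. Then $b_{13}=b_{15}=\hf$, $b_{14}=b_{23}=b_{25}=h$, $b_{24}=2a+\hf$, and
\[ V=\frac{\pi\,\Gamma(h)^3\Gamma(2a+\hf)}{\Gamma(a+1)\Gamma(2a+1)^2}=\pi^3w_4. \]
The path $E_4,E_2$ gives
\[ \Delta=\Big[a+\frac{h(2a+\hf)}{(2a+1)^2}\cdot3h\Big]V=\frac{20a+3}8\,V. \]
Hence $f_4=8K/V$, which is (7).

Put $y_n=s+ne_{13}+ne_{23}$. Applying (A$'$) to the steps $e_{23},e_{13}$, we get
\[ K(y_n)-K(y_{n+1})=\frac{2a^2V(y_n)}{a-\hf-n}\Big[1-\frac{(h+n)(\hf+n)}{(2h+2n)(-\hf-n)}\Big]=\frac{3a^2V(y_n)}{a-\hf-n}. \]
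Passing from $n$ to $n+1$ multiplies this by
\[ \frac{(h+n)(2a+\hf+n)}{4(a+1+n)(\frac32-a+n)}. \]
Summing over $n$ and using (L3), with $\lambda_{13}\lambda_{23}=\pi^2/\cos\pi a$, gives (8).
\end{proof}

\subsection*{Identity 5}
The series
\[ f_5(a)=\sumn\Big(\!-\frac{27}{512}\Big)^n\frac{(a+\hf)_n(a+\frac16)_n(a+\frac56)_n}{(a+1)_n^3}[154(n+a)+15] \]
satisfies
\begin{align}
f_5(a)&=128a\sumn\frac{(\frac a2+\frac14)_n(\frac a2+\frac34)_n}{(a+1)_n(2a+1)_n},\tag{9}\\
f_5(a)&=\frac{32\sqrt2}{\pi w_5(a)\cos\pi a}+\frac{512a^2}{2a-1}\sumn\frac1{2^n}\frac{(a+\hf)_n(3a+\hf)_n}{(2a+1)_n(\frac32-a)_n}.\tag{10}
\end{align}

\begin{proof}
Take $s=(\hf,1,2a,a,2a)$. Then $b_{23}=b_{25}=\frac a2+\frac14$, $b_{24}=\frac{3a}2+\frac14$, $b_{1j}=b_{2j}+\hf$ for $j\ge3$, and
\[ V=\frac{(2\pi)^{3/2}\Gamma(h)^2\Gamma(3a+\hf)}{32^a\,\Gamma(a+1)\Gamma(2a+1)^2}=2\sqrt2\,\pi^3w_5. \]
The same path $E_4,E_2$ gives
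\[ \Delta=\Big[a+\frac{\frac{3h}2(\frac{3a}2+\frac14)}{(2a+1)^2}\cdot\frac{5h}2\Big]V=\frac{154a+15}{64}\,V. \]
Hence $f_5=64K/V$, which is (9). Again $\lambda_{13}\lambda_{23}=2\pi^2/\cos\pi a$, and (C$''$) gives (10).
\end{proof}

\subsection*{Identity 6}
The series
\[ f_6(a)=\sumn\frac1{9^n}\frac{(a+\hf)_n(a+\frac14)_n(a+\frac34)_n}{(a+1)_n^3}[8(n+a)+1] \]
satisfies
\begin{equation}\tag{11}
f_6(a)=\frac{2\sqrt3}{\pi w_6(a)\cos2\pi a}+\frac{36a^2}{4a-1}\sumn\Big(\frac34\Big)^n\frac{(\hf)_n(a+\hf)_n}{(a+1)_n(\frac32-2a)_n}.
\end{equation}

\begin{proof}
For this identity and the next, consider the point
\[ Q(u)=\Big(\frac{2u-1}3,\ \frac{2u}3,\ \frac{2u+1}3,\ a,\ a\Big). \]
Here $t=u+a+\hf$ and $b_{45}=u-a+\hf$. The numbers $b_{12},b_{13},b_{23}$ are $a-\frac u3$ plus $\frac56,\hf,\frac16$. For $j=4,5$, the numbers $b_{1j},b_{2j},b_{3j}$ are $\frac u3$ plus $\frac56,\hf,\frac16$. The triplication formula $\Gamma(x)\Gamma(x+\frac13)\Gamma(x+\frac23)=2\pi\,3^{1/2-3x}\Gamma(3x)$ gives
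\[ W=\frac{12\sqrt3\,\pi^4}{2u+1}\cdot\frac{3^{u-3a}(\hf)_{3a-u}(\hf)_u(\hf)_{u-a}}{4^u\,(1)_u(1)_a^2},\qquad
\lambda_{12}\lambda_{13}\lambda_{23}=\frac{4\pi^3}{\cos\pi(3a-u)}. \]
The point $Q(u)+e_{12}$ is a permutation of $Q(u+1)$, so (A) reads
\[ H(Q(u))+H(Q(u+1))=\frac{(2u+1)a^2\,W}{3a-u-\hf}. \]
We iterate this. Since $Q(u+3n)=Q(u)+ne_{12}+ne_{13}+ne_{23}$, the limit (L4) applies and
\begin{equation}\tag{D}
H(Q(u))=\frac{4\pi^3}{\cos\pi(3a-u)}+\frac{(2u+1)a^2\,W}{3a-u-\hf}\sumn\Big(\frac34\Big)^n\frac{(u+\hf)_n(u-a+\hf)_n}{(u+1)_n(u-3a+\frac32)_n}.
\end{equation}
Now take $s=Q(a)$, where $(2a+1)W=12\sqrt3\,\pi^4w_6$. The single step $E_3$ gives
\[ \Delta=\frac{2a+1}3\cdot\frac{8a+1}6\,W=\frac{2\pi^4}{\sqrt3}(8a+1)\,w_6. \]
Hence $H=2\pi^4w_6f_6/\sqrt3$, and (D) with $u=a$ is (11).
\end{proof}

\subsection*{Identity 7}
The series
\[ f_7(a)=\sumn\frac{(-1)^n}{48^n}\frac{(a+\hf)_n(a+\frac14)_n(a+\frac34)_n}{(a+1)_n^3}[28(n+a)+3] \]
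satisfies
\begin{equation}\tag{12}
f_7(a)=\frac{16\sqrt3}{3\pi w_7(a)\cos\pi a}+\frac{96a^2}{2a-1}\sumn\Big(\frac34\Big)^n\frac{(a+\hf)_n(2a+\hf)_n}{(2a+1)_n(\frac32-a)_n}.
\end{equation}

\begin{proof}
For any $s$, adding (B) at $s$ to (A) at $s+E_i$ gives
\begin{equation}\tag{E}
H(s)+H(s+E_i+e_{ij})=\Big[s_i(t-s_i)+\frac{b_{ip}b_{iq}b_{ir}}{1+s_j}\Big]W.
\end{equation}
Take $s=Q(2a)$, where $(4a+1)W=12\sqrt3\,\pi^4w_7$. For the path $E_3,e_{13}$, formula (E) gives
\[ \Delta=\Big[\frac{4a+1}3\cdot\frac{10a+1}6+\frac{(4a+1)^2}{144}\Big]W=\frac{\sqrt3\,\pi^4}4(28a+3)\,w_7. \]
Hence $H=\sqrt3\,\pi^4w_7f_7/4$, and (D) with $u=2a$ is (12).
\end{proof}

\section{Identities for the extended series for $1/\pi^2$}

We now evaluate $H$ at points where Identities 1 and 2 have already given $K$. Formula (C) then links each series for $1/\pi^2$ to one for $1/\pi$. We write $\sigma_N$ for the sum $\sumn$ on the right of formula $(N)$, without the factor in front of it.

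\subsection*{Identity 8}
The series
\[ f_8(a)=\sumn\frac{(-1)^n}{4^n}\frac{(a+\hf)_n^5}{(a+1)_n^5}[20(n+a)^2+8(n+a)+1] \]
satisfies
\begin{align}
f_8(a)&=8a\sumn\frac{(\hf)_n^4}{(a+1)_n^4}(4n+2a+1),\tag{13}\\
f_8(a)&=\frac2{\pi\cos\pi a}\frac{(1)_a^2}{(\hf)_a^2}\,f_1(a)+\frac{32a^3}{2a-1}\sumn\frac{(\hf)_n^2(a+\hf)_n}{(a+1)_n^2(\frac32-a)_n},\tag{14}\\
f_8(a)&=\frac8{\pi^2w_8(a)\cos^3\pi a}+\frac{32}{\pi\cos\pi a}\frac{(1)_a^2}{(\hf)_a^2}\frac{a^2\sigma_2}{2a-1}+\frac{32a^3\sigma_{14}}{2a-1}.\tag{15}
\end{align}

\begin{proof}
Take $s=(a,a,a,a,2a)$ as in Identity 1, so that $K=\pi^3w_1f_1/4$ and
\[ W=\frac{\pi^2\,\Gamma(h)^6}{\Gamma(a+1)^4\Gamma(2a+1)}=\pi^5w_8. \]
For the path $E_1,e_{15}$, formula (E) gives
\[ \Delta=\Big[a(2a+\hf)+\frac{h^2}2\Big]W=\frac{20a^2+8a+1}8\,W. \]
Hence $f_8=8H/W$. Inserting the definition of $H$ gives (13). Inserting (C), where $\lambda_{12}=\pi/\cos\pi a$, gives (14). Substituting (2) in (14) gives (15).
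\end{proof}

\subsection*{Identity 9}
The series
\[ f_9(a)=\sumn\frac{(-1)^n}{1024^n}\frac{(a+\hf)_n^5}{(a+1)_n^5}[820(n+a)^2+180(n+a)+13] \]
satisfies
\begin{align}
f_9(a)&=128a\sumn\frac{(a+\hf)_n^4}{(2a+1)_n^4}(4n+6a+1),\tag{16}\\
f_9(a)&=\frac{8\cdot16^a}{\pi\cos\pi a}\frac{(1)_a^2}{(\hf)_a^2}\,f_2(a)+\frac{2048a^3}{2a-1}\sumn\frac{(a+\hf)_n^3}{(2a+1)_n^2(\frac32-a)_n},\tag{17}\\
f_9(a)&=\frac{128}{\pi^2w_9(a)\cos^3\pi a}+\frac{1024\cdot16^a}{\pi\cos\pi a}\frac{(1)_a^2}{(\hf)_a^2}\frac{a^2\sigma_4}{2a-1}+\frac{2048a^3\sigma_{17}}{2a-1}.\tag{18}
\end{align}

\begin{proof}
Take $s=(2a,2a,2a,2a,2a)$. All $b_{ij}$ equal $h$, and $W=\Gamma(h)^{10}/\Gamma(2a+1)^5=\pi^5w_9$. Since $s_1=s_2$, we have $K=\pi^3w_2f_2/16$ as in Identity 2. For the path $E_1,e_{15},E_5$, formulas (E) and (B) give
\[ \Delta=\Big[2a(3a+\hf)+\frac{h^2}2-\frac{h^6}{(2a+1)^5}\cdot3h\Big]W=\frac{820a^2+180a+13}{128}\,W. \]
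Hence $f_9=128H/W$, which is (16). Then (C) gives (17), and (4) turns this into (18).
\end{proof}

\subsection*{Identity 10}
The series
\[ f_{10}(a)=\sumn\frac1{16^n}\frac{(a+\hf)_n^3(a+\frac14)_n(a+\frac34)_n}{(a+1)_n^5}[120(n+a)^2+34(n+a)+3] \]
satisfies
\begin{align}
f_{10}(a)&=32a\sumn\frac{(\hf)_n^2(a+\hf)_n^2}{(a+1)_n^2(2a+1)_n^2}(4n+4a+1),\tag{19}\\
f_{10}(a)&=\frac2{\pi\,4^a\cos2\pi a}\frac{(1)_a^2}{(\frac14)_a(\frac34)_a}\,f_2(a)+\frac{512a^3}{4a-1}\sumn\frac{(\hf)_n^3}{(a+1)_n^2(\frac32-2a)_n},\tag{20}\\
f_{10}(a)&=\frac{32}{\pi^2w_{10}(a)\cos^2\pi a\,\cos2\pi a}+\frac{256}{\pi\,4^a\cos2\pi a}\frac{(1)_a^2}{(\frac14)_a(\frac34)_a}\frac{a^2\sigma_4}{2a-1}+\frac{512a^3\sigma_{20}}{4a-1}.\tag{21}
\end{align}

\begin{proof}
Take $s=(a,a,2a,2a,2a)$ as in Identity 2, so that $K=\pi^3w_2f_2/16$. Here $b_{12}=2a+\hf$, $b_{34}=b_{35}=b_{45}=\hf$, and
\[ W=\frac{\pi^{3/2}\,\Gamma(2a+\hf)\Gamma(h)^6}{\Gamma(a+1)^2\Gamma(2a+1)^3}=\pi^5w_{10}. \]
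The path $E_1,E_2$ gives
\[ \Delta=\Big[a(3a+\hf)+\frac{(2a+\hf)h^3}{(2a+1)^3}\cdot3h\Big]W=\frac{120a^2+34a+3}{32}\,W. \]
Hence $f_{10}=32H/W$, which is (19). Then (C), with $\lambda_{12}=\pi/\cos2\pi a$, gives (20), and (4) turns this into (21).
\end{proof}

\subsection*{Conclusion}
The Theorem is now proved. Up to normalization, the ten series are values of one symmetric function or of its limit. Each of their polynomials is a sum of at most three explicit products, and each cosine comes from gamma arguments that the path sends to $-\infty$. Setting $a=0$ in the formulas with a trigonometric term gives the ten classical series for $1/\pi$ and $1/\pi^2$ as consequences. The other evaluations in \cite{G1}, at $a=0$ and $a=\hf$, are deduced there from (1)--(21), and we do not repeat them.

\end{document}
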